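\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\eR}{\mathbb{R}}
\newcommand{\Ce}{\mathbb{C}}
\newcommand{\Ze}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\po}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\operatorname{res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp Pointwise Fractal Tube Formulas]{Sharp Pointwise Fractal Tube Formulas: Arbitrary Languidity Exponents, Exponential Type and the Devil's Staircase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lapidus, Radunovi\'c and \v Zubrini\'c expressed the tube function of a relative fractal drum as a sum over its complex dimensions. Their formula holds pointwise when the languidity exponent $\kappa$ of the distance zeta function satisfies $\kappa<0$ (formula with error term) or $\kappa<1$ (exact formula). We treat all the remaining exponents. For compact sets and inner tubes we prove pointwise formulas with optimal error exponents, and we show that no power saving is possible for general drums. The exact formula holds for every $\kappa$ in the sense of Riesz means. It holds in the ordinary sense if there are $O(r)$ complex dimensions of modulus at most $r$, and this bound cannot be relaxed. Without any languidity assumption, we prove that an exact tube formula of this density exists if and only if the zeta function is a quotient of entire functions of exponential type. Finally, we determine the complex dimensions of the devil's staircase. The conjectured nonreal ones all occur, but the zeta function has a natural boundary along the line $\re s=1+\log_32-\log_23$.
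\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to find out how far pointwise fractal tube formulas remain valid. Let $(A,\Omega)$ be a relative fractal drum (RFD) in $\eR^N$ of upper Minkowski dimension $D<N$. Its tube function and its distance zeta function are
\[
V(t):=|A_t\cap\Omega|,\qquad \zeta(s):=\int_\Omega d(x,A)^{s-N}\di x,
\]
where $A_t$ is the open $t$-neighborhood of $A$. The poles of the meromorphic continuation of $\zeta$ are the \emph{complex dimensions} of the drum. We write
\[
F_t(s):=\frac{t^{N-s}}{N-s}\,\zeta(s),\qquad \rho_\omega(t):=\res(F_t,\omega).
\]
The main result of Lapidus, Radunovi\'c and \v Zubrini\'c in \cite{LRZ1} (see Subsection 5.2 there, and also \cite[Chapter 5]{LRZ2}) is the \emph{fractal tube formula}
\begin{equation}\label{old}
V(t)=\sum_{\omega}\rho_\omega(t)+O(t^{N-\sigma}).
\end{equation}
The sum runs over the poles to the right of a screen contained in $\{\re s\le\sigma\}$, and $\zeta$ is assumed to be \emph{languid}, that is, $O(|\im s|^\kappa)$ along suitable contours. Formula \eqref{old} is proved pointwise for $\kappa<0$. Under \emph{strong languidity} it is proved pointwise, without error term, for $\kappa<1$. For larger exponents it is obtained only distributionally, or for primitives of $V$ of high enough order.

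These theorems extend earlier ones for fractal strings \cite{LvF} and fractal sprays \cite{LPW}. The restriction on $\kappa$ persists in later work. For instance, Hoffer's pointwise formulas for von Koch fractals and self-similar drums \cite{Ho1,Ho2} concern the primitives of $V$ of order at least two. Our results are the following.

\smallskip
\emph{The formula with error term} (Theorems \ref{thm:error} and \ref{thm:sharp}). Consider a compact set, or the inner tube of a bounded open set, with $V(t)=O(t^{N-D})$ and $\sigma<D$. Put
\begin{equation}\label{Ep}
E_p(t):=t^{N-D+\frac{p(D-\sigma)}{\kappa+p}}\quad(\kappa>0),\qquad E_p(t):=t^{N-\sigma}\log t^{-1}\quad(\kappa=0).
\end{equation}
For every $\kappa\ge0$, the tube formula holds pointwise with error $O(E_1(t))$ once the sum is smoothly cut off at a height depending on $t$. Suppose that the visible poles have \emph{finite density}, meaning that $O(r)$ of them have modulus at most $r$. Then a finite sum of the unweighted terms $\rho_\omega(t)$ achieves the same exponent up to an arbitrarily small loss. If there are finitely many visible poles, the error is $O(E_2(t))$. Both exponents are optimal. For general RFDs, the residues do not determine $V$ with any power saving once $\kappa\ge0$.

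\smallskip
\emph{The exact formula} (Theorems \ref{thm:iff}, \ref{thm:strong} and \ref{thm:div}). The function $V$ is, near $0$, a uniformly convergent and dyadically grouped sum of terms $t^{N-\omega}(\log t)^k$ of finite density \emph{if and only if} $\zeta$ is a quotient of two entire functions of exponential type. No languidity is assumed here. Under strong languidity with any exponent, the exact formula holds pointwise in the sense of Riesz means, and in the ordinary sense if the poles have finite density. Without a density condition, the series can diverge almost everywhere already for $\kappa=1$. For $\kappa>1$, no weaker bound on the number of poles is sufficient.

\smallskip
\emph{The devil's staircase} (Theorem \ref{thm:stair}). Following a prediction in \cite[Subsection 12.1.2]{LvF}, it is conjectured in \cite[Subsection 6.4]{LRZ1} that the full graph of the Cantor function has the complex dimensions $\{0,1\}\cup(\log_32+\frac{2\pi\I}{\log3}\Ze)$. We show that all of these points except $0$ are poles and that there are no others. The point $0$ lies behind a natural boundary.

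\smallskip
Several of our tools are classical. For a single pole, the exponent of $E_1$ is that of Landau's Tauberian theorem; see \cite[Theorem B]{PTZ}. Debruyne \cite{De1,De2} has proved very general quantified Tauberian theorems, and \cite{De1} also discusses optimality and conditions on higher derivatives. Parts $(a)$ and $(c)$ of Theorem \ref{thm:error} are smoothing arguments of this kind. Their Tauberian condition comes from the work of Kneser \cite{Kn} and Stach\'o \cite{Sta}, which Rataj and Winter \cite{RW} brought into fractal geometry. The unweighted formulas with infinitely many poles need a different argument. We show that the growth of $\zeta$ along well-chosen horizontal lines is governed by the density of its poles, whatever the value of $\kappa$. The underlying use of Blaschke products for sums of exponentials goes back at least to Schwartz \cite{Schw}.

Section \ref{sec:prel} collects definitions and two lemmas. The tube formulas are proved in Section \ref{sec:point} and their optimality in Section \ref{sec:opt}. Section \ref{sec:stair} is devoted to the devil's staircase.

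\section{Preliminaries}\label{sec:prel}

An RFD is a pair $(A,\Omega)$ of subsets of $\eR^N$ such that $\Omega$ is measurable, $0<|\Omega|<\infty$ and $\Omega\subseteq A_\delta$ for some $\delta>0$. The truncated zeta functions of \cite{LRZ1} are covered by passing to $(A,\Omega\cap A_\delta)$. A compact set $A$ is identified with $(A,A_\delta)$. The dimension $D$ is the infimum of all $d$ with $V(t)=O(t^{N-d})$ as $t\to0^+$.

We always assume that $-\infty<D<N$, and we \emph{fix an arbitrary $c\in(D,N)$}. The sets $\{d(\cdot,A)=t\}$, $t>0$, are null sets, so $V$ is continuous, and $V(0+)=0$. Hence
\begin{equation}\label{zetaV}
\zeta(s)=\int_0^\delta r^{s-N}\di V(r),\qquad |\zeta(s)|\le\zeta(c)\,\delta^{\re s-c}\quad\text{for }\re s\ge c.
\end{equation}
Poles are counted with multiplicity, except in sums of residues. The letter $C$ denotes constants which may change from line to line.

\begin{definition}[Languidity, after \cite{LvF,LRZ1}]
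A \emph{screen} is a curve $\{S(\tau)+\I\tau:\tau\in\eR\}$, where $S$ is bounded and Lipschitz and $\sigma:=\sup S\le D$. Its \emph{window} is $\{\re s\ge S(\im s)\}$. The RFD is \emph{$d$-languid with exponent $\kappa$} if $\zeta$ is meromorphic near the window, has no pole on the screen, and for some heights $T_n\to\pm\infty$ ($n\to\pm\infty$) satisfies
\begin{itemize}
\item[\bf L1] $|\zeta(x+\I T_n)|\le C(1+|T_n|)^\kappa$ for $S(T_n)\le x\le N$;
\item[\bf L2] $|\zeta(S(\tau)+\I\tau)|\le C(1+|\tau|)^\kappa$ for $\tau\in\eR$.
\end{itemize}
The poles in the window are called \emph{visible}, and their set is denoted by $\po$.

The RFD is \emph{strongly $d$-languid} if $\zeta$ is meromorphic on $\Ce$, {\bf L1} holds for all $x\le N$, and there are uniformly Lipschitz screens $S_m$ with $\sup S_m\to-\infty$ and a constant $B\ge1$ such that
\begin{itemize}
\item[\bf L2$'$] $|\zeta(S_m(\tau)+\I\tau)|\le CB^{|S_m(\tau)|}(1+|\tau|)^\kappa$ for all $m$ and $\tau$.
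\end{itemize}
\end{definition}

\begin{definition}
An RFD is of \emph{Kneser type} if $V(t)=\int_0^tr^{N-1}\alpha(r)\di r$ for a nonincreasing function $\alpha\ge0$.
\end{definition}

By \cite{Kn,Sta}, this holds whenever $A$ is compact and every point of $\Omega$ is joined to a nearest point of $A$ by an open segment lying in $\Omega$. In particular, it holds for all compact sets, and for $(\partial\Omega,\Omega)$ with $\Omega$ bounded and open. The monotonicity of $\alpha$ gives
\begin{equation}\label{kn}
r^N\alpha(r)\le NV(r),
\end{equation}
so that $D\ge0$ for such drums.

\begin{lemma}\label{lem:perron}
For $T>0$, let
\[
I_T(t):=\frac1{2\pi\I}\int_{c-\I T}^{c+\I T}F_t(s)\di s,\qquad \Delta(T):=\sup_{t>0}t^{c-N}|V(t)-I_T(t)|.
\]
Then $\Delta$ is bounded and $\Delta(T)\to0$ as $T\to\infty$. For an RFD of Kneser type, $\Delta(T)=O(1/T)$.
\end{lemma}

\begin{proof}
For $b>0$ and $0<y\ne1$ we have \cite[Chapter 17]{Dav}
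\[
\Big|\frac1{2\pi\I}\int_{b-\I T}^{b+\I T}y^w\frac{\di w}{w}-\mathbf 1_{y>1}\Big|\le y^b\min\Big\{1,\frac1{T|\log y|}\Big\}.
\]
Take $b=N-c$ and $y=t/r$, and integrate against $\di V(r)$. With the finite measure $\di\nu=r^{c-N}\di V$, we get
\[
\Delta(T)\le\sup_{t>0}\nu\{r:|\log(t/r)|\le T^{-1/2}\}+\zeta(c)\min\{1,T^{-1/2}\}.
\]
The distribution function of $\nu$ is bounded, monotone and continuous, hence uniformly continuous in $\log r$. This proves the first claim. In the Kneser case, integration by parts and \eqref{kn} give $s\zeta(s)=\int r^s\di(-\alpha)(r)$. Thus $|s\zeta(s)|\le c\zeta(c)$ on $\{\re s=c\}$, and the part of the integral beyond $\pm T$ is $O(t^{N-c}/T)$.
\end{proof}

Let $H:=\{\re s<c\}$ and $u(s):=c-\re s$. The Green function of $H$ is
\begin{equation}\label{green}
g(s,\omega)=\log\Big|\frac{s+\overline\omega-2c}{s-\omega}\Big|=\frac12\log\Big(1+\frac{4u(s)u(\omega)}{|s-\omega|^2}\Big)\le\frac{2u(s)u(\omega)}{|s-\omega|^2}.
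\end{equation}
We extend it by zero for $s\notin H$. Let $F$ be meromorphic near the closure of a bounded domain $G\subseteq H$, and let $\omega$ run over its poles in $G$. Then $\log|F|-\sum_\omega g(\cdot,\omega)$ is subharmonic in $G$, and therefore
\begin{equation}\label{max}
\log|F(s)|\le\sup_{\partial G}\log|F|+\sum_\omega g(s,\omega)\qquad(s\in G).
\end{equation}
If $F$ is rational and vanishes at infinity, this also holds for $G=H$.

\begin{lemma}\label{lem:green}
Let $\omega\in H$ and $m_\omega(\tau):=\sup_{u>0}u^{-1}g(c-u+\I\tau,\omega)$.

$(a)$ The integral $\int_\eR m_\omega(\tau)\di\tau$ is finite and independent of $\omega$.

$(b)$ The mean of $g(\cdot,\omega)$ over any circle centered at $c$ is at most $\log2$.
\end{lemma}

\begin{proof}
$(a)$ We have $m_\omega(\tau)=u(\omega)^{-1}m\big((\tau-\im\omega)/u(\omega)\big)$, where
\[
m(y):=\sup_{v>0}\frac1{2v}\log\Big(1+\frac{4v}{(v-1)^2+y^2}\Big).
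\]
Clearly $m(y)\le2/y^2$. Considering $|v-1|\ge1/2$ and $|v-1|<1/2$ separately, we also get $m(y)\le8+\log(1+6/y^2)$. So $m$ is integrable.

$(b)$ On $|s-c|=r$, the function $g(s,\omega)$ is at most $\log\big(2\max\{r,|\omega-c|\}/|s-\omega|\big)$. The latter function is nonnegative there and has mean $\log2$.
\end{proof}

If $\zeta$ is meromorphic on $\Ce$, let $n(r)$ be the number of its poles in $|s-c|\le r$. Its Nevanlinna characteristic is the nondecreasing function
\[
\mathcal T(r):=\frac1{2\pi}\int_0^{2\pi}\log^+|\zeta(c+re^{\I\theta})|\di\theta+\int_0^r\frac{n(x)}x\di x.
\]
We say that a meromorphic function has \emph{exponential type} if it is a quotient of two entire functions of exponential type. This is equivalent to its characteristic being $O(r)$, for any choice of center; see \cite[Chapter 1]{Hay} for the facts involved. Indeed, if $\mathcal T(r)=O(r)$, then $n(r)=O(r)$. So $\prod_\omega(1-(s-c)^2/(\omega-c)^2)$ has exponential type, and its product with $\zeta$ is entire with characteristic $O(r)$.

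\section{Pointwise Fractal Tube Formulas}\label{sec:point}

\subsection{Pointwise Tube Formula with Error Term}

For $T\ge2$, put $M_\kappa(T):=T^\kappa$ if $\kappa>0$, and $M_0(T):=\log T$. We begin with a truncated formula whose heights are not those of {\bf L1}.

\begin{lemma}[Truncation at a good height]\label{lem:trunc}
Let the RFD be $d$-languid with exponent $\kappa\ge0$, and let $\po$ have finite density. For every $R\ge2$ there is $T\in[R,2R]$ such that
\[
I_T(t)=\sum_{\omega\in\po,\ |\im\omega|<T}\rho_\omega(t)+O\big(t^{N-c}T^{-1}+t^{N-\sigma}M_\kappa(T)\big),
\]
uniformly in $R$ and in $t\in(0,1)$.
\end{lemma}

\begin{proof}
Consider $\sum_{\omega\in\po}(m_\omega(\tau)+m_\omega(-\tau))$ for $\tau\in[R,2R]$. By Lemma \ref{lem:green}$(a)$, the $O(R)$ poles with $|\im\omega|\le4R$ contribute $O(1)$ on average. Since $u$ is bounded on the window, \eqref{green} shows that the other poles contribute $O(\sum|\im\omega|^{-2})=O(1)$. Hence there is $T\in[R,2R]$ such that
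\begin{equation}\label{good}
\sum_{\omega\in\po}g(x\pm\I T,\omega)\le C\qquad(\inf S\le x\le c).
\end{equation}

Apply \eqref{max} to $F(s)=t^{N-s}\zeta(s)e^{(s\mp\I T)^2}$ on the part of the window where $\re s<c$ and $T_{-n}<\im s<T_n$. On the right side, $|F|\le Ct^{N-c}$. On the screen, {\bf L2} gives
\[
|F|\le Ct^{N-\sigma}(1+|\tau|)^\kappa e^{-(\tau\mp T)^2}\le Ct^{N-\sigma}T^\kappa.
\]
On the horizontal sides, $F\to0$ as $n\to\infty$, by {\bf L1}. In view of \eqref{good}, we obtain
\[
|t^{N-s}\zeta(s)|\le C(t^{N-c}+t^{N-\sigma}T^\kappa)
\]
on the two segments $\im s=\pm T$ between the screen and $\{\re s=c\}$.

Now move the path of $I_T(t)$ to the screen along these segments. They contribute $O(t^{N-c}T^{-1}+t^{N-\sigma}T^{\kappa-1})$, and the screen contributes $O(t^{N-\sigma}M_\kappa(T))$.
\end{proof}

Fix an even function $\phi\in C_c^\infty(-1,1)$ with $\phi\ge0$ and $\int\phi=1$, and let $\Phi(z):=\int\phi(v)e^{vz}\di v$.

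\begin{theorem}[Pointwise tube formula with error term, for all exponents]\label{thm:error}
Let $(A,\Omega)$ be of Kneser type and $d$-languid with exponent $\kappa\ge0$. Let $d\in[D,N)$ be such that $V(t)=O(t^{N-d})$. The following estimates are uniform in $t\in(0,1)$ and $T\ge2$.

$(a)$ With the sum taken as the limit over $T_{-n}<\im\omega<T_n$,
\[
V(t)=\sum_{\omega\in\po}\res\Big(\Phi\Big(\frac{N-s}T\Big)F_t(s),\omega\Big)+O\big(t^{N-d}T^{-1}+t^{N-\sigma}M_\kappa(T)\big).
\]

$(b)$ If $\po$ has finite density, then every interval $[R,2R]$, $R\ge2$, contains a height $T$, independent of $t$, such that
\[
V(t)=\sum_{\omega\in\po,\ |\im\omega|<T}\rho_\omega(t)+O\big(t^{N-c}T^{-1}+t^{N-\sigma}M_\kappa(T)\big).
\]

$(c)$ If $\po$ is finite, then
\[
V(t)=\sum_{\omega\in\po}\rho_\omega(t)+O\big(t^{N-d}T^{-2}+t^{N-\sigma}M_\kappa(T)\big).
\]
\end{theorem}

\begin{remark}
Any $d>D$ is admissible, and so is $d=D$ if the upper Minkowski content is finite. In the latter case, if $\sigma<D$, the choice $T\asymp t^{-(D-\sigma)/(\kappa+p)}$ gives the errors $E_p(t)$ of \eqref{Ep}, with $p=1$ in $(a)$ and $p=2$ in $(c)$. As $c>D$ is arbitrary, $(b)$ gives $O(t^{-\epsilon}E_1(t))$ for every $\epsilon>0$.
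\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Part $(b)$ follows from Lemmas \ref{lem:perron} and \ref{lem:trunc}.

$(a)$ By Lemma \ref{lem:perron}, for $T\ge1$,
\begin{equation}\label{moll}
\int V(te^{v/T})\phi(v)\di v=\frac1{2\pi\I}\int_{c-\I\infty}^{c+\I\infty}\Phi\Big(\frac{N-s}T\Big)F_t(s)\di s.
\end{equation}
In the strip $\inf S\le\re s\le c$, the weight is $O((1+|\im s|/T)^{-L})$ for every $L$. By {\bf L1} we may move the path to the screen, where by {\bf L2} the integral is $O(t^{N-\sigma}M_\kappa(2T))$. By \eqref{kn}, the function $y(x):=V(e^x)$ satisfies $0\le y'\le Ny$. So the left side of \eqref{moll} is $V(t)+O(t^{N-d}/T)$.

$(c)$ The identity $\zeta(s)=(N-s)\int_0^\infty r^{s-N-1}V(r)\di r$, valid for $d<\re s<N$, shows that any pole on $\{\re s=d\}$ is simple. Hence the second derivative of $\sum_\omega\rho_\omega(e^x)$ is $O(e^{(N-d)x})$ for $x\le1$. Since $y'=e^{Nx}\alpha(e^x)$, we have $y''\le Ny'\le N^2y$ in the sense of distributions.

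Put $x_0=\log t$ and $E(x):=y(x)-\sum_\omega\rho_\omega(e^x)$. For a suitable $C$, the function $E^*(x):=E(x)-Ct^{N-d}(x-x_0)^2$ is concave on $|x-x_0|\le1$. Therefore
\[
\int E^*\Big(x_0+\frac vT\Big)\phi(v)\di v\le E(x_0)\le\int\Big(2E^*\Big(x_0+\frac vT\Big)-E^*\Big(x_0+\frac{2v}T\Big)\Big)\phi(v)\di v.
\]
The weighted residue at $\omega$ in $(a)$ equals $\int\rho_\omega(te^{v/T})\phi(v)\di v$. Thus $\int E(x_0+v/T)\phi(v)\di v$ is exactly the integral over the screen estimated above, and likewise with $T/2$ in place of $T$. The quadratic term contributes $O(t^{N-d}T^{-2})$.
\end{proof}

\subsection{Exact Pointwise Tube Formula}

In this subsection the RFD need not be of Kneser type. We sum over the poles in the sets
\[
Q(X,Y):=\{s:c-X<\re s<c,\ |\im s|<Y\}.
\]

\begin{lemma}[Truncation along a good rectangle]\label{lem:rect}
Let $\zeta$ be meromorphic on $\Ce$ and let $K>0$. There is $t_0>0$, depending only on $K$, with the following property. Whenever $R\ge12$ and $\mathcal T(12R)\le KR$, there are $X,Y\in[R/6,R/3]$ such that
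\[
\Big|V(t)-\sum_{\omega\in Q(X,Y)}\rho_\omega(t)\Big|\le t^{N-c}\big(\Delta(Y)+C/R\big)\qquad(0<t\le t_0),
\]
with $C$ independent of $R$ and $t$.
\end{lemma}

\begin{proof}
There are at most $KR$ poles in $|s-c|\le4R$. The Poisson--Jensen formula for this disk gives
\[
\log|\zeta(s)|\le3KR+\sum_{|\omega-c|\le4R}\log\frac{8R}{|s-\omega|}\qquad(|s-c|\le2R).
\]
Use $|s-\omega|\ge\big||s-c|-|\omega-c|\big|$ and average over the radius. We find $r\in[R,2R]$ such that $\log|\zeta|\le C_1KR$ on $|s-c|=r$. Here and below, the $C_i$ are absolute constants.

Let $\mathcal G(s):=\sum_{|\omega-c|<r}g(s,\omega)$. In the half-disk $H\cap\{|s-c|<r\}$, the function $\log|\zeta|-\mathcal G$ is subharmonic. It is at most $\log^+\zeta(c)$ on the diameter and at most $C_1KR$ on the arc. By reflection and the gradient estimate for harmonic functions, the harmonic measure of the arc is $O(u(s)/r)$ for $|s-c|\le r/2$. Hence
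\[
\log|\zeta(s)|\le\log^+\zeta(c)+C_2Ku(s)+\mathcal G(s)\qquad(s\in H,\ |s-c|\le R/2).
\]

By Lemma \ref{lem:green}$(a)$, there is $Y\in[R/6,R/3]$ with $\mathcal G(s)\le C_3Ku(s)$ for $s\in H$, $\im s=\pm Y$. Next, for $u(s)=X\le R/3$ we have $g(s,\omega)\le\log(3R/|X-u(\omega)|)$. Averaging over $X$, we find $X\in[R/6,R/3]$ with $\mathcal G(s)\le C_4KX$ for $u(s)=X$. Consequently $|\zeta(s)|\le Ce^{C_5Ku(s)}$ on the top, bottom and left sides of $Q(X,Y)$.

For $t\le t_0:=e^{-C_5K-1}$ we get $|F_t(s)|\le Ct^{N-c}e^{-u(s)}/R$ on these sides. The residue theorem and Lemma \ref{lem:perron} complete the proof.
\end{proof}

The next definition does not refer to the zeta function.

\begin{definition}\label{def:exp}
We say that $V$ has an \emph{expansion of finite density} if there are a set $\Lambda\subset\{\re s<N\}$, nonzero polynomials $P_\omega$ ($\omega\in\Lambda$), sets $\Lambda_1\subseteq\Lambda_2\subseteq\cdots\subseteq\Lambda$ and $t_0>0$ such that
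\[
\sum_{|\omega|\le r}(1+\deg P_\omega)=O(r),\qquad \Lambda\cap\{|s|\le2^j/C\}\subseteq\Lambda_j\subseteq\{|s|\le C2^j\}
\]
for large $r$ and $j$, and $V_j(t):=\sum_{\omega\in\Lambda_j}t^{N-\omega}P_\omega(\log t)\to V(t)$ uniformly on $(0,t_0]$.
\end{definition}

\begin{theorem}[Characterization of the exact tube formula]\label{thm:iff}
For any RFD with $D<N$, the following are equivalent.

$(i)$ $\zeta$ extends to a meromorphic function of exponential type.

$(ii)$ $\zeta$ extends meromorphically to $\Ce$, its poles have finite density, and there are $t_0>0$ and $X_j,Y_j\in[2^j,2^{j+1}]$ such that
\begin{equation}\label{exact}
V(t)=\lim_{j\to\infty}\sum_{\omega\in Q(X_j,Y_j)}\rho_\omega(t)\qquad\text{uniformly on }(0,t_0].
\end{equation}

$(iii)$ $V$ has an expansion of finite density.

For drums of Kneser type, the rectangles can then be chosen so that the $j$-th sum in \eqref{exact} differs from $V(t)$ by $O(2^{-j}t^{N-c})$.
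\end{theorem}

\begin{proof}
Lemma \ref{lem:rect} with $R=6\cdot2^j$, together with Lemma \ref{lem:perron}, gives $(i)\Rightarrow(ii)$ and the last statement. The implication $(ii)\Rightarrow(iii)$ is clear.

Assume $(iii)$, with $t_0\le\delta$ and $V_0:=0$. The functions $V_j$ are uniformly bounded on $(0,t_0]$. For $a\ge0$ and $\re z>0$, let
\[
q_j^a(z):=\int_0^\infty e^{-zx}(V_j-V_{j-1})(t_0e^{-a-x})\di x.
\]
This is a rational function vanishing at infinity, with poles at the points $\omega-N$, $\omega\in\Lambda_j\setminus\Lambda_{j-1}$. Uniformly in $j$, it is bounded on $\{\re z\ge1\}$ and, by Plancherel's theorem, bounded in $L^2$ of the line $\{\re z=1\}$. We use \eqref{green} and \eqref{max} for the half-plane $\{\re z<1\}$.

There is $\eta>0$ such that, for large $j$ and $R_j:=\eta2^j$, the $O(2^j)$ poles of $q_j^0$ lie in $4R_j\le|z|\le C2^j$. Hence, for some $K$ independent of $j$,
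\begin{equation}\label{block}
|q_j^0(z)|\le Ce^{K(1-\re z)}\qquad(|z|\le2R_j,\ \re z\le1).
\end{equation}
Fix $a:=K+1$. By partial fractions,
\[
q_j^a(z)=\frac1{2\pi\I}\int_{1-\I\infty}^{1+\I\infty}\frac{e^{aw}q_j^0(w)}{z-w}\di w\qquad(\re z>1).
\]
Replace the segment $|\im w|\le R_j$ of the path by the other three sides of the rectangle $[1-R_j,1]\times[-R_j,R_j]$. The formula then continues analytically to $|z|\le R_j/2$. By \eqref{block}, the three sides contribute $O(1/R_j)$. By the Cauchy--Schwarz inequality, the rest of the path contributes $O(R_j^{-1/2})$. Thus
\begin{equation}\label{tail}
|q_j^a(z)|\le C2^{-j/2}\qquad(|z|\le R_j/2).
\end{equation}
It follows that $q:=\sum_jq_j^a$ is meromorphic on $\Ce$, with poles of finite density.

Given a large $r$, let $J$ be minimal with $R_J\ge2r+2$. On the circle $|z-1|=r$, the terms with $j\ge J$ add up to $O(1)$, by \eqref{tail}. The other terms add up to the Laplace transform of $V_{J-1}(t_0e^{-a-x})$. This is a rational function with $O(r)$ poles, bounded on $\{\re z\ge1\}$ uniformly in $J$. By \eqref{max} and Lemma \ref{lem:green}$(b)$, the mean of $\log^+|q|$ over the circle is $O(r)$. So $q$ has exponential type.

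Let $t_1:=t_0e^{-a}$. Uniform convergence gives $q(z)=t_1^{-z}\int_0^{t_1}t^{z-1}V(t)\di t$ for $\re z>0$. Integrating by parts in \eqref{zetaV}, we get
\[
\zeta(N+z)=-zt_1^zq(z)+t_1^zV(t_1)+\int_{t_1}^\delta r^z\di V(r).
\]
The last two terms are entire of exponential type, and $(i)$ follows.
\end{proof}

We now remove the restriction $\kappa<1$ from the exact formula of \cite{LRZ1}, which is the case $\ell=0$ of part $(a)$ below.

\begin{theorem}[Exact pointwise tube formula, for all exponents]\label{thm:strong}
Let $(A,\Omega)$ be strongly $d$-languid with any exponent $\kappa\in\eR$.

$(a)$ For every integer $\ell\ge0$ with $\ell>\kappa-1$ and every $t\in(0,B^{-1})$,
\[
V(t)=\lim_{n\to\infty}\sum_{|\im\omega|<T_n}\res\bigg(\Big(1+\frac{(s-c)^2}{T_n^2}\Big)^{\ell}F_t(s),\omega\bigg).
\]
For fixed $n$, the sum is the limit of the sums over the windows of the screens $S_m$.

$(b)$ If the complex dimensions have finite density, then \eqref{exact} holds for some $t_0>0$ and some sequences $X_j,Y_j\to\infty$.
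\end{theorem}

\begin{proof}
$(a)$ Write $T=T_n\ge1$. Since $\zeta(\overline s)=\overline{\zeta(s)}$, {\bf L1} also holds at height $-T$. Integrate the weighted function from $c-\I T$ to $c+\I T$ and divide by $2\pi\I$. The result is $I_T(t)$ if $\ell=0$, and the average $\int_0^1I_{yT}(t)\di\big(-(1-y^2)^\ell\big)$ if $\ell\ge1$. It tends to $V(t)$ by Lemma \ref{lem:perron}.

Move the path to $S_m$. As $Bt<1$, the integral over the screen tends to $0$ when $m\to\infty$, by {\bf L2$'$}. At $s=c-u\pm\I T$, the weight has modulus at most $(u^2+2u)^\ell T^{-\ell}$. So the horizontal integrals are at most
\[
Ct^{N-c}T^{\kappa-1-\ell}\int_0^\infty(u^2+2u)^\ell t^u\di u,
\]
which tends to $0$ as $n\to\infty$.

$(b)$ By Lemma \ref{lem:rect}, it suffices to show that $\liminf\mathcal T(r)/r<\infty$. We may assume that $\kappa$ is a nonnegative integer. The function $F(s):=\zeta(s)B^{s-c}(c+1-s)^{-\kappa}$ is uniformly bounded on $\{\re s=c\}$, on the half-lines $H\cap\{\im s=T_n\}$ and on the screens $S_m$ for large $m$.

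Put $R:=c-S_m(0)$. The region between $S_m$ and $\{\re s=c\}$ lies in the slit half-plane $H':=H\setminus(-\infty,c-R]$. It contains $H\cap\{|s-c|\le\eta R\}$, where $\eta:=1/(2+2L)$ and $L$ is the Lipschitz bound of the screens. Let $g'\le g$ be the Green function of $H'$. Arguing as for \eqref{max} and letting $n\to\infty$, we obtain
\[
\log|F(s)|\le C+\sum_{\omega\in H'}g'(s,\omega)\qquad(s\in H,\ |s-c|\le\eta R).
\]
With $z=c-s$, the function $w=z/\sqrt{R^2-z^2}$ maps $H'$ conformally onto $\{\re w>0\}$. If $|z|\le R/2$, then $|w|\le1/\sqrt3$. If $|z|\ge2R$, then $|w|\ge2/\sqrt5$ and $\re w=O(R^2/|z|^2)$. By \eqref{green}, it follows that $g'(s,\omega)\le CR^2/|\omega-c|^2$ for $|\omega-c|\ge2R$.

By finite density, these distant poles contribute $O(R)$ in total. By Lemma \ref{lem:green}$(b)$, the other $O(R)$ poles contribute $O(R)$ to the mean over $|s-c|=\eta R$. Using \eqref{zetaV} on the right half of this circle, we conclude that $\mathcal T(\eta R)=O(R)$. Finally, $R\to\infty$ as $m\to\infty$.
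\end{proof}

\section{Optimality of the Tube Formulas}\label{sec:opt}

\subsection{Optimality of the Error Term}

Parts $(b)$ and $(c)$ of the next theorem limit the accuracy of any formula built from the visible poles and their principal parts, whatever summation method it uses.

\begin{theorem}\label{thm:sharp}
Let $\kappa\ge0$ and $N-1<\sigma<D<N$, and let $0<\eta(t)\to0$ as $t\to0^+$. There exist the following drums in $\eR^N$. Each has $V(t)\asymp t^{N-D}$, is $d$-languid with exponent $\kappa$ for the screen $\{\re s=\sigma\}$, and has only simple visible poles, all lying in $D+2\pi\I\Ze$.

$(a)$ A compact set with $\po=\{D\}$ and $V(t)-\rho_D(t)\ne o(E_2(t))$.

$(b)$ Two compact sets with the same visible poles and residues, whose tube functions have a difference which is not $O(\eta(t)E_1(t))$.

$(c)$ If $N\ge2$, two RFDs with the same visible poles and residues, whose tube functions have a difference which is not $O(\eta(t)t^{N-D})$.
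\end{theorem}

\begin{proof}
Subtract $N-1$ from $N$, $D$ and $\sigma$, so that $0<\sigma<D<1$. We return to $\eR^N$ at the end. Let $p=2,1,0$ in cases $(a),(b),(c)$, respectively, and put $E_0(t):=t^{1-D}$. Let $b_j:=1$ if $p=2$, and $b_j:=j^{-2}$ otherwise.

\emph{The perturbation.} Choose $t_j\downarrow0$, with $\log t_j$ a negative integer, and define $H_j$ by $H_j^pM_\kappa(H_j)=t_j^{\sigma-D}$. If $t_j$ decreases fast enough, then $H_1\ge4$, $H_{j+1}\ge H_j^2$ and $\eta(t_j)\le j^{-3}$. The sets $K_j:=\{k\in\Ze:H_j^{1/2}<2^k\le H_j\}$ are nonempty and disjoint. Fix an integer $L>\kappa+1$ and a real $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$ whose moments of order less than $L$ vanish. For a small $\epsilon>0$, set
\[
w(t):=\epsilon\sum_jb_jt_j^{1-\sigma}\sum_{k\in K_j}2^{k\kappa}\psi\big(2^k\log(t/t_j)\big).
\]
Different $j$ give disjoint supports, and
\begin{equation}\label{spike}
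w(t_j)\asymp b_jt_j^{1-\sigma}M_\kappa(H_j)\asymp b_jE_p(t_j).
\end{equation}

\emph{Two profiles.} Let $q:=1$ if $p=2$. For $p=0,1$, let
\[
q(x):=1+\sum_jb_jt_j^{D-\sigma}\sum_{k\in K_j}2^{k(\kappa+p+1)}\mathbf 1_{\{d(x,\Ze)\le2^{-k}\}}.
\]
Then $q$ is $1$-periodic and integrable over a period, since the $j$-th term has integral $O(b_j)$. For $0<r<1$, define
\[
\beta_0(r):=\int_r^1y^{-D-1}q(\log y)\di y\quad(p=1,2),\qquad\beta_0(r):=r^{-D}q(\log r)\quad(p=0),
\]
and $\beta_1:=\beta_0+w'$. For $n=1,2$ and $r$ in the $j$-th support,
\[
|w^{(n)}(r)|\le C\epsilon\,r^{1-D-n}b_jt_j^{D-\sigma}\sum_{k\in K_j}2^{k(\kappa+n)}\mathbf 1_{\{d(\log r,\Ze)\le2^{-k}\}}.
\]
Hence $|w''|\le C\epsilon|\beta_0'|$ if $p=1,2$, and $|w'|\le C\epsilon\beta_0$ if $p=0$. For small $\epsilon$, we get $\beta_1\asymp\beta_0$ and $\int_0^t\beta_i\asymp t^{1-D}$. Moreover, $\beta_1$ is nonincreasing if $p=1,2$.

\emph{Mellin transforms.} By periodicity,
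\[
\int_0^1r^{s-1}\beta_0(r)\di r=\frac{s^{-\min\{p,1\}}}{1-e^{D-s}}\int_{-1}^0e^{(s-D)x}q(x)\di x,
\]
which equals $1/(s(s-D))$ for $p=2$. In the strip $\sigma\le\re s\le1$, this function is bounded on the screen and on the lines $\im s\in\pi+2\pi\Ze$. With $\Psi(z):=\int\psi(v)e^{vz}\di v$, we also have
\[
\int_0^1r^{s-1}w'(r)\di r=\epsilon(1-s)\sum_jb_jt_j^{s-\sigma}\sum_{k\in K_j}2^{k(\kappa-1)}\Psi\big(2^{-k}(s-1)\big).
\]
Here $|\Psi(z)|\le C\min\{|z|^L,|z|^{-L}\}$ for $|\re z|\le1$, and each $k$ occurs at most once. So this expression is $O(|s-1|^\kappa)$ in the strip. It is holomorphic in a half-plane slightly larger than the window, because $t_j^{\sigma-D}\le4^{k(\kappa+3)}$ for $k\in K_j$.

\emph{Geometric realization.} Let $\beta$ be $\beta_0$ or $\beta_1$. If $p=0$, take $A=\eR^{N-1}\times\{0\}$ and
\[
\Omega=(0,1)^{N-2}\times\{(x,r):0<r<1,\ 0<x<\beta(r)\}.
\]
Then $V'=\beta$ on $(0,1)$, and $(c)$ follows from \eqref{spike}.

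If $p=1,2$, let $\ell_n:=2\sup\{r:\beta(r)\ge2n\}$ and $A:=\{0\}\cup\{\sum_{i\ge n}\ell_i:n\ge1\}\subset\eR$, with $\delta=1$. Then $V(t)=2t+\sum_n\min\{\ell_n,2t\}$, so that $|V'-\beta|\le2$ almost everywhere on $(0,1)$. This discrepancy changes $V$ by $O(t)$, which is negligible against \eqref{spike}. It changes $\zeta$ by a function which is holomorphic on $\{\re s>0\}$ and bounded on the window.

For $N\ge2$, take $A\times[0,1]^{N-1}$. The part of its tube outside $\eR\times[0,1]^{N-1}$ has volume $O(t)$, and is harmless for the same two reasons. Now $(a)$ and $(b)$ follow from \eqref{spike}.
\end{proof}

\subsection{Divergence of the Exact Tube Formula}

We next show that neither the weights in Theorem \ref{thm:strong}$(a)$ nor the density bound in Theorem \ref{thm:strong}$(b)$ can be dispensed with. We say that the tube series \emph{diverges} if there are no sequences $X_j,Y_j\to\infty$ for which $\sum_{\omega\in Q(X_j,Y_j)}\rho_\omega(t)$ converges on a subset of $(0,1)$ of positive measure. The value $X_j=\infty$ is allowed.

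\begin{theorem}\label{thm:div}
$(a)$ There is an RFD of Kneser type in $\eR^2$, strongly $d$-languid with exponent $\kappa=1$, whose tube series diverges.

$(b)$ Let $\kappa>1$ and let $\vartheta(r)\uparrow\infty$. There is an RFD of Kneser type in $\eR^2$, strongly $d$-languid with exponent $\kappa$ and with $n(r)=O(r\vartheta(r))$, whose tube series diverges.
\end{theorem}

\begin{proof}
We will choose points $\omega_j$, with $\re\omega_j<-1$ nonincreasing and $0<\im\omega_j\uparrow\infty$, and rational functions $Z_j$ with poles only at $\omega_j$ and $\omega_{j+1}$. The series $\sum Z_j$ will converge locally uniformly away from the poles, and
\begin{equation}\label{summ}
\sum_j\int_{\re s=-1}|sZ_j(s)|\,|\mathrm ds|<\infty.
\end{equation}
For $0<r<1$, put $a_j(r):=\frac1{2\pi\I}\int_{\re s=-1}r^{-s}Z_j(s)\di s$. Then $\int_0^1r^{s-1}a_j(r)\di r=Z_j(s)$, and $\sum(|a_j|+|a_j'|)$ is bounded, by \eqref{summ}. So for small $\epsilon>0$, the function $\alpha(r):=2-r+2\epsilon\sum_j\re a_j(r)$ is decreasing, with values in $(0,2\pi)$. The RFD given by $A=\{0\}$ and $\Omega=\{re^{\I\theta}:0<r<1,\ 0<\theta<\alpha(r)\}$ is of Kneser type, and
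\[
\zeta(s)=\frac2s-\frac1{s+1}+\epsilon\sum_j\big(Z_j(s)+\overline{Z_j(\overline s)}\big).
\]
A large rectangle contains the points $0$, $-1$, and $\omega_j,\overline{\omega_j}$ for $j$ up to some $J$. The residues of $t^{2-s}Z_j(s)/(2-s)$ at $\omega_j$ and $\omega_{j+1}$ add up to $\int_0^tra_j(r)\di r$. Hence the sum over the rectangle equals
\begin{equation}\label{left}
V(t)+2\epsilon\re\res\Big(\frac{t^{2-s}}{2-s}Z_J(s),\omega_J\Big)+o(1)\qquad(J\to\infty).
\end{equation}
Recall that if $\lambda_n\to\infty$, then neither $\sin\lambda_nx$ nor $\cos\lambda_nx$ converges on a set of positive measure. Indeed, by the Riemann--Lebesgue lemma, the limit would be $0$ and its square would be $1/2$ almost everywhere on that set.

$(a)$ Let $\omega_j:=-3+\I j$ for $j\ge1$, and let $G_j$ be the open rectangle $(-4,-2)\times(j-\frac14,j+\frac54)$ with the line $\{\im s=j+\frac12\}$ removed. Its two components contain $\omega_j$ and $\omega_{j+1}$. Let $\chi(x):=\max\{0,1-|x+3|\}$. On the complement $K_j$ of $G_j$ in the Riemann sphere, define $f_j(s):=(2-s)\chi(\re s)$ on the removed line and $f_j:=0$ elsewhere. Then $f_j$ is continuous on $K_j$ and holomorphic in its interior.

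By the theorems of Mergelyan and Runge \cite[Chapter II]{Gam}, every such function on a compact set with finitely many complementary components is a uniform limit of rational functions with one prescribed pole in each component. Apply this to $(s-\omega_j)^3f_j$ and divide by $(s-\omega_j)^3$. We obtain $Z_j$ with
\[
|Z_j(s)-f_j(s)|\le2^{-j}(1+|s|)^{-3}\qquad(s\in K_j).
\]
Then \eqref{summ} holds, $\zeta$ is bounded on $\{\re s\le-4\}$, and $\zeta(s)=O(|\im s|)$ on the lines $\im s\in\frac12+\Ze$. So the drum is strongly $d$-languid with $\kappa=1$. Integrating over the boundary of the lower component of $G_J$, we find that the middle term of \eqref{left} is
\[
\frac\epsilon\pi\sin\big((J+\tfrac12)\log t\big)\int\chi(x)t^{2-x}\di x+o(1).
\]
This proves $(a)$.

$(b)$ We may assume that $1\le\vartheta(r)\le\log(r+2)$ for $r\ge1$. Let
\[
h_j:=1+\sum_{i\le j}\frac1{i\vartheta(i)},\qquad\gamma_j:=\sum_{i<j}h_i.
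\]
Then $h_j\uparrow\infty$, $h_{j+1}-h_j\to0$ and $\log j/\vartheta(j)\le h_j=o(\log j)$. In particular, $j\le\gamma_j\le j\log j$ for large $j$. Choose $\theta>0$ with $1+\theta\log20<\kappa$, and then $L$ with $\theta\log(L/8)\ge6$. For all $j$ beyond a large index, put $k_j:=\lceil\theta\log j\rceil$ and
\[
\omega_j:=-Lh_j+\I\gamma_j,\qquad Z_j(s):=2^{k_j}\,\frac{2-\omega_j}{s-\omega_j}\Big(\frac{\omega_j-\omega_{j+1}}{s-\omega_{j+1}}\Big)^{k_j}.
\]
Since $k_j\le C\vartheta(j)h_j$, we have $n(r)=O(r\vartheta(r))$. Note that $|\omega_j-\omega_{j+1}|\le2h_j$.

If $|s-\omega_{j+1}|\ge Lh_j/2$, then
\[
|Z_j(s)|\le C\gamma_jh_j^2(8/L)^{k_j}|s-\omega_{j+1}|^{-3}\le Cj^{-4}|s-\omega_{j+1}|^{-3}.
\]
This gives the convergence of $\sum Z_j$, as well as \eqref{summ}. For a given $s=x+\I\tau$, there are $O(\log(2+|\tau|))$ remaining indices $j$, and they satisfy $\gamma_j\asymp\tau$. Suppose that $|s-\omega_j|\ge h_j/5$ for all $j$. Then each remaining term is at most $C\gamma_j20^{k_j}$, and so $\sum_j|Z_j(s)|\le C(1+|\tau|)^\kappa$.

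This separation condition holds on the lines $\im s=\pm(\gamma_i+h_i/2)$. It also holds on the screen $S_i$ which equals $-(L+1)h_i$ for $|\tau|\le\gamma_i$, equals $-(L-1)h_i$ for $|\tau|\ge\gamma_{i+1}$, and is linear in between, with slope $\pm2$. Indeed, every $\omega_j$ is at distance at least $h_i/\sqrt5$ from this screen, and at distance at least $h_j$ if $h_j>2h_i$. So the drum is strongly $d$-languid with exponent $\kappa$.

The middle term of \eqref{left} is now $2\epsilon\,2^{k_J}t^{2+Lh_J}\cos(\gamma_J\log t)$. Its amplitude tends to infinity for every $t$, because $h_J=o(k_J)$. This proves $(b)$.
\end{proof}

\section{An Example: The Devil's Staircase}\label{sec:stair}

Let $A\subset[0,1]^2$ be the graph of the Cantor function. In \cite[Subsection 6.4]{LRZ1}, a tube formula is obtained relative to a union of triangles attached to the horizontal steps of $A$, and the case of the full neighborhood is left open. We treat it by a direct geometric analysis. Put
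\[
D_0:=\log_32,\qquad\beta:=\log_23,\qquad b:=1+D_0-\beta=0.0459\ldots,
\]
and, for $m,n\in\Ze$,
\[
\omega_n:=D_0+\frac{2\pi\I n}{\log3},\qquad\lambda_m:=1+\beta+\frac{2\pi\I m}{\log2}.
\]

\begin{theorem}[Tube formula and complex dimensions of the devil's staircase]\label{thm:stair}
As $t\to0^+$,
\begin{equation}\label{stair}
|A_t|=4t+\sum_{n\in\Ze}a_nt^{2-\omega_n}+t^{2-b}G(\log t)+O(t^2),
\end{equation}
where $G$ is a uniformly almost periodic function and
\[
a_n=\frac1{\omega_n(\omega_n-1)\log3}\int_0^1\frac{r^{1/2-\omega_n}(1-r)}{\sqrt{2-r}}\di r\ne0.
\]
The distance zeta function of $A$ is meromorphic on $\{\re s>b\}$. Its poles there are exactly $1$ and the points $\omega_n$, and all are simple. It has no meromorphic continuation across any point of the line $\{\re s=b\}$.
\end{theorem}

In the terminology of \cite{LRZ1}, the staircase is thus strictly subcritically fractal, as expected, and also hyperfractal.

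Let $\mathcal D_k$, $k\ge1$, be the set of the $2^{k-1}$ odd multiples of $2^{-k}$ in $(0,1)$. Let $\mu$ be the probability measure with mass $3^{-k}$ at each point of $\mathcal D_k$, and put
\[
f(y):=\mu((0,y)),\qquad f_1(y):=\int_0^yf(v)\di v.
\]
The slice of $A$ at height $y$ is $[f(y),f(y+)]$. By self-similarity, $f(y/2)=f(y)/3$ and $f(y+)\le3y^\beta$ on $[0,1]$. Moreover,
\begin{equation}\label{local}
\mu((y_0-a,y_0))=\mu((y_0,y_0+a))=f(a)\le3^{-k}\qquad(y_0\in\mathcal D_k,\ 0\le a\le2^{-k}).
\end{equation}
Finally, let $\xi(r):=\sqrt{2r-r^2}$ for $0\le r\le1$ and $\xi(r):=1$ for $r\ge1$, and write $x_k:=3^{-k}/t$.

\begin{lemma}\label{lem:stair}
As $t\to0^+$,
\[
|A_t|=2t+\sum_{k\ge1}2^k\Big(t^2\int_0^{x_k}\xi(r)\di r+f_1\big(t\xi(x_k)\big)\Big)+O(t^2).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: slicing.} As $A$ is the graph of a continuous monotone function, the horizontal slices of $A_t$ are intervals. Those at heights outside $(0,1)$ contribute $O(t^2)$. Let $P(v):=t-\sqrt{t^2-v^2}$, so that $P$ is convex, $P(v)\ge v^2/2t$ and $P'(v)\ge v/t$. At a nondyadic height $y\in(0,1)$, the right endpoint of the slice is $f(y)+t+X(y)$, where
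\[
X(y):=\sup_{0\le v<\min\{t,1-y\}}\big(\mu((y,y+v])-P(v)\big).
\]
Since $A$ is centrally symmetric and $\int_0^1f=1/2$, we get $|A_t|=2t+2\int_0^1X+O(t^2)$.

\emph{Step 2: the heaviest atom.} If $y=y_0-a$ with $y_0\in\mathcal D_k$ and $0<a<\min\{t,2^{-k}\}$, let $Y_k(y):=(3^{-k}+f(a)-P(a))_+$. Otherwise, let $Y_k(y):=0$. Clearly $X\ge Y_k$ for each $k$.

Conversely, let $y_0\in\mathcal D_k$ be the heaviest atom in $(y,y+v]$, and put $a=y_0-y$ and $a'=v-a$. Then $a,a'<2^{-k}$. By \eqref{local} and the inequality $P(v)\ge P(a)+P(a')$,
\[
\mu((y,y+v])-P(v)\le Y_k(y)+3(a')^\beta-(a')^2/2t\le Y_k(y)+Ct^{\beta/(2-\beta)}.
\]
Since $\beta/(2-\beta)>3$, we obtain $X=\sup_kY_k+O(t^3)$.

\emph{Step 3: overlaps.} If $Y_k(y_0-a)>0$, then $P(a)<2\cdot3^{-k}$, and so $a<z_k:=\min\{t,2\sqrt{t3^{-k}}\}$. Hence each $y_0\in\mathcal D_k$ contributes at most $4\sqrt t\,3^{-3k/2}$ to $\int Y_k$. Splitting the sum where $3^{-k}$ crosses $t$, we see that
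\begin{equation}\label{zk}
\sum_{k\ge1}2^kz_k^\lambda=O(t^{\lambda-D_0})\qquad\text{for each }\lambda>2D_0.
\end{equation}
The difference $\sum_kY_k-\sup_kY_k$ is at most the sum of those $Y_k$ for which $Y_j>0$ for some $j<k$. If $Y_j(y)$ and $Y_k(y)$ are both positive, the corresponding atoms $y_0\in\mathcal D_j$ and $y_1\in\mathcal D_k$ satisfy $y_0-z_j<y<y_1<y_0$. For given $y_0$ and $k$, there are at most $2^kz_j$ such points $y_1$, and none unless $2^{-k}<z_j$. Therefore the integral of the difference is at most
\[
C\sum_j2^j\sum_{k:\,2^{-k}<z_j}2^kz_j\sqrt t\,3^{-3k/2}\le C\sqrt t\sum_j2^jz_j^{3\beta/2}=O(t^{1/2+3\beta/2-D_0}).
\]
The last exponent exceeds $2.2$. Thus $|A_t|=2t+2\sum_k\int_0^1Y_k+O(t^2)$.

\emph{Step 4: a single atom.} The set $\{0<a<t:P(a)<3^{-k}\}$ is the interval $(0,\ell_k)$, where $\ell_k:=t\xi(x_k)\in[z_k/2,z_k]$. By Fubini's theorem,
\begin{equation}\label{atom}
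\int_0^{\ell_k}\big(3^{-k}+f(a)-P(a)\big)\di a=t^2\int_0^{x_k}\xi(r)\di r+f_1(\ell_k).
\end{equation}
Suppose that $z_k\le2^{-k}$. Then the contribution of one atom to $\int Y_k$ is \eqref{atom} plus an integral over $(\ell_k,z_k)$. On that interval, the integrand is at most $(3z_k^\beta-(a-\ell_k)\ell_k/t)_+$, so the extra term is $O(tz_k^{2\beta-1})$. By \eqref{zk}, these extra terms add up to $O(t^{2\beta-D_0})=O(t^{2.5})$.

If $z_k>2^{-k}$, then $(4/3)^k>1/(4t)$, whence $3^{-k}<(4t)^3$. Both \eqref{atom} and the true contribution of an atom are $O(\sqrt t\,3^{-5k/4})$, because $(1+\beta)/2>5/4$. So these values of $k$ account for $O(t^{1/2+3(5/4-D_0)})=O(t^{2.3})$ in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stair}]
Let $h$ be a bounded continuous function on $(0,\infty)$ which is $O(x)$ at $0$. The function
\begin{equation}\label{per}
t^{D_0}\sum_{k\in\Ze}2^kh(x_k)=\sum_{k\in\Ze}x_k^{-D_0}h(x_k)
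\end{equation}
is continuous and $(\log3)$-periodic in $\log t$. Its Fourier coefficient at $t^{D_0-\omega_n}$ is $(\log3)^{-1}\int_0^\infty x^{-\omega_n-1}h(x)\di x$.

\emph{The first sum in Lemma \ref{lem:stair}.} With $h(x)=\int_0^x(1-\xi)$, this sum equals $2t-t^2\sum_{k\ge1}2^kh(x_k)$. Extending the summation to $k\in\Ze$ costs $O(t^2)$. Two integrations by parts give
\[
\int_0^\infty x^{-s-1}h(x)\di x=\frac1{s(1-s)}\int_0^1r^{1-s}\xi'(r)\di r\qquad(0<\re s<1).
\]
This yields the first two terms of \eqref{stair}, with $a_n=O(n^{-2})$.

Write $(2-r)^{-1/2}=\sum_ie_ir^i$, where all $e_i>0$, and put $z=3/2-\omega_n$. The integral in $a_n$ equals $\sum_ie_i/((z+i)(z+i+1))$. Since $\re z>0$, all the terms are positive if $n=0$. If $n\ne0$, their imaginary parts are nonzero and of the same sign. Hence $a_n\ne0$.

\emph{The second sum.} Since $f_1(y/2)=f_1(y)/6$, we have a Fourier expansion $f_1(y)=\sum_mc_my^{\lambda_m}$ on $(0,1]$. Integrating twice by parts over one period, we find
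\[
\lambda_m(\lambda_m-1)(\log2)\,c_m=\int_{[1/2,1)}y^{1-\lambda_m}\di\mu(y)=\sum_{l\ge1\text{ odd}}l^{1-\lambda_m}=\frac23\zeta_R(\lambda_m-1),
\]
where $\zeta_R$ is the Riemann zeta function. Indeed, each odd $l$ corresponds to exactly one atom $l2^{-k}\in[1/2,1)$. As $\re(\lambda_m-1)=\beta>1$, we get $c_m=O(m^{-2})$ and, by the Euler product, $c_m\ne0$.

Extending the second sum to $k\in\Ze$ costs $2f_1(t)=O(t^2)$. The extended sum equals
\[
\sum_{m\in\Ze}c_mt^{\lambda_m-D_0}\sum_{k\in\Ze}x_k^{-D_0}\xi(x_k)^{\lambda_m}=:t^{2-b}G(\log t).
\]
The inner sums are of the form \eqref{per} and are bounded uniformly in $m$. So $G$ is uniformly almost periodic, and \eqref{stair} is proved.

\emph{The frequencies of $G$.} Because $\beta$ is irrational, the points $s_{m,n}:=2-\lambda_m+\omega_n$ are distinct and dense in the line $\{\re s=b\}$. The Bohr--Fourier coefficient of $G(\log t)$ at $t^{b-s_{m,n}}$ is $c_mJ_{m,n}/\log3$, where
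\[
J_{m,n}:=\int_0^\infty x^{-\omega_n-1}\xi(x)^{\lambda_m}\di x.
\]
Write $s=s_{m,n}$. The substitution $y=\xi(x)/x$ gives $J_{m,n}=\int_0^\infty y^{\lambda_m}h_s(y)\di y$, with
\[
h_s(y):=y^{s-3}\quad(y\le1),\qquad h_s(y):=y\Big(\frac{1+y^2}2\Big)^{s-3}\quad(y\ge1).
\]
The function $h_s$ is continuous, and its derivative jumps by $1$ at $y=1$. Hence
\[
(\lambda_m+1)(\lambda_m+2)J_{m,n}=1+\int_0^\infty y^{\lambda_m+2}h_s''(y)\di y,
\]
where $h_s''$ is the pointwise second derivative. For $s$ in a compact segment of $\{\re s=b\}$, the integrand is uniformly $O(y^{D_0-1})$ at $0$ and $O(y^{-2})$ at infinity. So the functions $y^{3+\beta}h_s''$ form a compact subset of $L^1(0,\infty)$. By the Riemann--Lebesgue lemma, the integral tends to $0$ as $|m|\to\infty$, uniformly on the segment. Thus $J_{m,n}\ne0$ for all but finitely many of the points $s_{m,n}$ in any such segment.

\emph{The zeta function.} With $\delta=1$ we have $\zeta(s)=|A_1|+(2-s)\int_0^1t^{s-3}|A_t|\di t$. A change of $\delta$ only adds an entire function. By \eqref{stair}, the integral equals
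\[
\frac4{s-1}+\sum_{n\in\Ze}\frac{a_n}{s-\omega_n}+\int_0^1t^{s-b-1}G(\log t)\di t,
\]
up to a function holomorphic on $\{\re s>0\}$. The last integral is holomorphic on $\{\re s>b\}$, which proves the statement about the poles.

The Abel means of an almost periodic function converge to its mean value. Hence the product of the last integral with $s-s_{m,n}$ tends to $c_mJ_{m,n}/\log3$ as $s\to s_{m,n}$ horizontally from the right. Since $0<b<D_0$, the other terms are holomorphic near $\{\re s=b\}$. So $\zeta$ is unbounded near a dense set of points of this line. The poles of a meromorphic function are isolated, and therefore no meromorphic continuation across any point of the line exists.
\end{proof}

\end{document}
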